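\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf{1}}

\title{Efficient Asymptotically Perfect Codes for Correcting\\
Any Number of Deletions over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a large alphabet of size $q$, the largest code of length $n$ correcting $k$
deletions has size between $q^{n-k}/\binom nk^2$ and about $q^{n-k}/\binom nk$.
These are Levenshtein's greedy and sphere-packing bounds. The upper bound is known
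to be approached when $n$ is fixed and $q\to\infty$, by a non-constructive
argument.

We show that it is approached for all $n$ and $k\le n-2$, including a constant
fraction of deletions, as soon as a symbol has $\mathrm{poly}(k,\log n,1/\eps)$
bits. We construct a code of size at least $(1-\eps)q^{n-k}/\binom nk$ whose encoder
and decoder are deterministic and run in time $\mathrm{poly}(n,\log q)$, with an
exponent independent of $k$. The decoder extends to any combination of $k$
insertions and deletions. The main tool is a garbled branching program whose input
is the set of deleted symbols.
\end{abstract}

\section{Introduction}

A $k$-deletion code is a set of strings of length $n$, over an alphabet of size
$q$, no two of which share a subsequence of length $n-k$. Its redundancy is
$n\log q-\log|C|$ bits, where logarithms are to base $2$. We write $\del_q(n,k)$ for
the largest size of such a code.

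For binary strings and fixed $k$, Levenshtein~\cite{Lev} proved that the optimal
redundancy lies between $k\log n-O_k(1)$ and $2k\log n+O_k(1)$. The lower bound
comes from sphere packing and the upper bound from a greedy search. Brakensiek,
Guruswami and Zbarsky~\cite{BGZ} gave the first efficient codes with redundancy
$O_k(\log n)$. Later work brought the coefficient of $\log n$ for efficient codes
down to $O(k)$~\cite{CJLW}, to $4$ for two deletions~\cite{GH}, and recently to
$2k$ for every $k$~\cite{BWHV,GSY,XC}. The greedy bound itself was improved by a
logarithmic factor in code size~\cite{ABGHK}, and then by En Gad to the coefficient
$2k-1$~\cite{EG1,EG2}.

The same gap is present over large alphabets. A string has at most $\binom nk$
subsequences of length $n-k$, and each has at most $\binom nk q^k$ supersequences of
length $n$. Together with sphere packing (Lemma~\ref{lem:upper}), this gives, for
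large $q$,
\begin{equation}\label{eq:gap}
\frac{q^{n-k}}{\binom nk^2}\ \le\ \del_q(n,k)\ \le\ (1+o(1))\,\frac{q^{n-k}}{\binom nk}.
\end{equation}
Every code spends $k\log q$ bits on the values of the lost symbols. The question is
whether their unknown locations must be paid for once or twice. For $k=\delta n$
the two sides of \eqref{eq:gap} differ by a factor exponential in $n$.

Kong, Tamo and Wei~\cite{KTW} showed that the upper bound is the truth when $n$ and
$k$ are fixed and $q\to\infty$. Their proof uses a hypergraph matching theorem. It
gives no efficient encoder or decoder, and it does not treat growing $n$. Efficient
codes over large alphabets, such as those built from synchronization
strings~\cite{HS}, approach the optimal \emph{rate}. That is a statement about the
term $k\log q$, and it leaves the question above open.

\subsection{Our result}

We show that the locations need only be paid for once, for any number of deletions,
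and that this can be done efficiently.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds. Let
$1\le k\le n-2$ and $0<\eps\le1/2$, and let $q$ be any integer with
\[
\log q\ \ge\ (k\log n/\eps)^c .
\]
Then there is a $q$-ary $k$-deletion code $C$ of length $n$ with
\[
(1-\eps)\frac{q^{n-k}}{\binom nk}\ \le\ |C|\ \le\ \del_q(n,k)\ \le\
(1+\eps)\frac{q^{n-k}}{\binom nk}.
\]
The code can be constructed, encoded, and decoded from any combination of at most
$k$ insertions and deletions, deterministically and in time
$\mathrm{poly}(n,\log q)$.
\end{theorem}

The code is asymptotically perfect: all but an $O(\eps)$ fraction of the strings of
length $n-k$ are subsequences of a codeword. Taking $\eps=1/\log n$, the optimal
redundancy is
\[
k\log q+\log\tbinom nk+o(1)
\]
bits whenever $\log q\ge(k\log n)^{2c}$. For $k\le\mathrm{polylog}\,n$, an alphabet
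of quasi-polynomial size suffices. For fixed $k$ the locations then cost
$k\log n-\log k!+o(1)$ bits, against about $2k\log n$ for the greedy code. For
$k=\delta n$, symbols of $\mathrm{poly}(n)$ bits suffice. The locations then cost
about $h(\delta)n$ bits against $2h(\delta)n$, where $h$ is the binary entropy
function.

The theorem needs a growing alphabet. It does not improve the bounds for binary
codes, whose optimal redundancy we leave open.

\subsection{Our approach}

Each symbol consists of a short \emph{tag} and a long \emph{payload}. The tags in a
codeword are distinct but otherwise arbitrary, so they carry message bits and are
not sequence numbers. Once the sequence of tags is known, recovering the payloads is
an erasure problem. The difficulty lies in recovering the tags.

Suppose the encoder knew the set $T$ of tags that will be deleted. It could then
simply describe these tags and their places, at exactly the sphere-packing cost. We
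show that it does not need to know $T$. For a large class of functions $H$, the
payloads can be arranged so that \emph{any} $n-k$ of them reveal $H(T)$, while the
code shrinks only by a factor equal to the size of the range of $H$. The encoder
thus prepares an answer for each of the $\binom nk$ deletion patterns and pays for
one.

This is done in two steps. First, a variant of Reed--Solomon coding lets the
deletions choose between two prepared labels, according to whether $T$ meets a given
set of tags. Second, the labels are the instructions of a randomized branching
program for $H$. The chosen instructions multiply out to $H(T)$ and are otherwise
unconstrained. The randomizing elements can therefore be taken from the message, and
they cost no redundancy.

To keep the symbols short, $H$ must have a program of size $\mathrm{poly}(k,\log n)$,
too small to contain the sequence of tags. So we do not send the position of a
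deleted tag. We send a weighted count of the tags before it, where the weights
vanish on tags that are still missing and are nearly equal on all others. This count
can be read from a small table.

\subsection{Deletion codes and secure computation}

Several ingredients come from other areas. The branching programs are those of
Barrington~\cite{Bar}. Their randomization is due to Kilian~\cite{Kil}, and its use
with one message per input bit to Feige, Kilian and Naor~\cite{FKN}. In those works
the randomness provides privacy. Here we use only the counting fact behind the
privacy. Taking the randomness from the message is the idea of bits-back
coding~\cite{HvC}.

Our sets of tags are the polynomial superimposed codes of Kautz and
Singleton~\cite{KS}. Relying on many families of landmarks, most of which escape the
deletions, is the idea of~\cite{BGZ}. That paper takes a majority vote over the
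families, and we take a sum. Using extra linear coordinates to separate the blocks
of a multiple cover is similar in spirit to Wilson's block spreading in design
theory~\cite{Wil}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the parameters and proves the upper bound.
Section~\ref{sec:hash} defines the function $H$, and Section~\ref{sec:deliver} shows
how to deliver it. Section~\ref{sec:code} assembles the code,
Section~\ref{sec:ins} treats insertions, and Section~\ref{sec:end} lists open
questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $t=n-k\ge2$ and $[N]=\{0,\dots,N-1\}$. We begin with the standard upper
bound.

\begin{lemma}\label{lem:upper}
$\del_q(n,k)\le q^t/\binom nk+\binom t2q^{t-1}$.
\end{lemma}

\begin{proof}
A codeword with distinct symbols has $\binom nk$ distinct subsequences of length
$t$, so there are at most $q^t/\binom nk$ such codewords. Every other codeword has a
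subsequence of length $t$ with a repeated symbol, and there are at most
$\binom t2q^{t-1}$ such strings.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} implies $q\ge n^{k+2}/\eps$, so this gives
the last inequality of the theorem.

\paragraph{Parameters.}
Let $m=\lceil8\log(n/\eps)\rceil$, and let $Q$ be the least power of two with
$Q\ge10k^2m/\eps$. Let $u$ be the integer with $2^{m-1}\le q/2^u<2^m$, and put
\[
B=\lfloor q/(2^uQ)\rfloor,\qquad M=QB,\qquad \Delta=Q-km .
\]
We use only the alphabet $\Sigma=[M]\times\{0,1\}^u$, which has at most $q$ symbols.
The first component of a symbol is its tag and the second is its payload.

Since $n/\eps\ge6$, we have $m\le4n/\eps$ and
$2^m/m\ge(n/\eps)^7/4\ge400n^3/\eps^2$. Also $Q\le20n^2m/\eps$, so
$Q/2^{m-1}\le\eps/(10n)$. It follows that $M2^u\ge(1-\eps/(10n))q$ and
$M\ge2^{m-2}$. From these bounds and the choice of $Q$, each of the four quantities
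\begin{equation}\label{eq:loss}
\Big(\frac{M2^u}{q}\Big)^{t},\qquad
\prod_{j<n}\Big(1-\frac jM\Big),\qquad
\Big(\frac\Delta Q\Big)^k,\qquad
e^{-k^2/(2Q)}
\end{equation}
is at least $1-\eps/10$.

We identify a tag $b<2^m$ with the polynomial $b(z)\in\F_2[z]$ of degree less than
$m$ given by its binary digits. For $\gamma\in\F_Q$ we call $b(\gamma)$ the
\emph{colour} of $b$ under $\gamma$. Two distinct tags have the same colour under at
most $m-1$ values of $\gamma$.

\begin{df}
For sets of tags $A$ and $T$, the \emph{hit bit} $\hit_A(T)$ is $1$ if
$A\cap T\ne\emptyset$, and $0$ otherwise.
\end{df}

\paragraph{Known results.}
Circuits consist of NOT gates and of AND and OR gates of fan-in two. We use the
following facts.

\begin{lemma}[Barrington~\cite{Bar}]\label{lem:bar}
Let $\Phi$ be a circuit of depth $D$ and let $\sigma$ be a $5$-cycle in $S_5$. There
is a list of at most $4^D$ instructions, each choosing one of two permutations in
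$S_5$ according to one input bit, such that the composition of the chosen
permutations is $\sigma$ when $\Phi=1$ and the identity when $\Phi=0$. The list can
be computed from $\Phi$ in time polynomial in $4^D$ and the size of $\Phi$.
\end{lemma}

\begin{lemma}[Cheng, Jin, Li and Wu~\cite{CJLW}]\label{lem:sketch}
For all $N$ and $K$ there is a sketch of $O(K\log^2N)$ bits for binary strings of
length $N$, such that a string can be recovered from its sketch and any string
within $K$ insertions and deletions of it. Sketching and recovery are deterministic
and take polynomial time.
\end{lemma}

Lemma~\ref{lem:sketch} is needed only for insertions. We also use that the field
$\F_{2^s}$ can be constructed deterministically in time
$\mathrm{poly}(s)$~\cite{Sho}.

\section{A hash that depends on the deletions}\label{sec:hash}

Let $w$ be a sequence of $n$ distinct tags and let $X$ be its set of tags. Write
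$b'\prec b$ if $b'$ occurs before $b$ in $w$. Let $T\subset X$ be a set of $k$
deleted tags, let $S=X\setminus T$, and let $w_S$ be the subsequence of $w$ formed
by $S$. The hash will also carry a vector $d\in[\Delta]^k$ of message digits, which
fills room that would otherwise be wasted. It takes values in the abelian group
\[
Z=\Z_{\binom{Q+k-1}{k}}\times\Z_B^k\times\prod_{i=1}^k\Z_{Q(t+i)} .
\]
Since $\binom{Q+k-1}{k}\le e^{k^2/(2Q)}Q^k/k!$ and $\prod_{i=1}^k(t+i)=n!/t!$,
\begin{equation}\label{eq:Z}
|Z|\ \le\ e^{k^2/(2Q)}\,M^kQ^k\binom nk .
\end{equation}

\begin{theorem}\label{thm:hash}
There are $J=\mathrm{poly}(Q)$ predicates $\Phi_1,\dots,\Phi_J$ on $k$-sets of tags,
independent of $w$ and $d$, and coefficients $z_1,\dots,z_J\in Z$, depending on $w$
and $d$, with the following properties.
\begin{enumerate}
\item Each $\Phi_\nu(T)$ is computed by a circuit of depth $O(\log Q)$ whose inputs
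are hit bits $\hit_A(T)$, for sets $A$ independent of $w$ and $d$.
\item For every $k$-set $T\subset X$, the pair $(w,d)$ can be recovered from $w_S$
and
\[
H(T)=\sum_{\nu=1}^J\Phi_\nu(T)\,z_\nu .
\]
\end{enumerate}
The circuits, the coefficients, membership in the sets $A$, and the recovery are all
computable in time $\mathrm{poly}(n,Q)$.
\end{theorem}

\subsection{Definition of the hash}

List $T$ as $a_1,\dots,a_k$ in lexicographic order of the pairs
$(a\bmod Q,\lfloor a/Q\rfloor)$. This order has nothing to do with $w$. Put
\[
R(T)=\sum_{i=1}^k\binom{(a_i\bmod Q)+i-1}{i}.
\]
The numbers $(a_i\bmod Q)+i-1$ are strictly increasing and lie in $[Q+k-1]$. So
$R(T)$ is the rank of their set in the combinatorial number system. It is less than
$\binom{Q+k-1}{k}$, and the greedy algorithm recovers all the residues $a_i\bmod Q$
from it.

Call $\gamma\in\F_Q$ \emph{good} if the tags of $T$ have distinct colours under
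$\gamma$. At most $\binom k2(m-1)<Q$ values are not good. Let $\gamma^*$ be the
first good value in a fixed ordering of $\F_Q$. For $1\le i\le k$ and a tag $b$,
define the weight
\[
\omega_i(b)=\#\{\gamma\in\F_Q:\ b(\gamma)\notin\{a_i(\gamma),\dots,a_k(\gamma)\}\}.
\]
Distinct tags share fewer than $m$ colours, so
\begin{equation}\label{eq:omega}
\omega_i(b)=0\ \text{ for }b\in\{a_i,\dots,a_k\},\qquad
\Delta\le\omega_i(b)\le Q\ \text{ for every other tag }b .
\end{equation}
Now set
\begin{equation}\label{eq:E}
E_i(T)=\sum_{\substack{b\in X\\ b(\gamma^*)=a_i(\gamma^*)}}\ \
\sum_{b'\prec b}\omega_i(b'),
\end{equation}
and
\[
H(T)=\Big(R(T),\ \big(\lfloor a_i/Q\rfloor\big)_{i=1}^k,\
\big((E_i(T)+d_i)\bmod Q(t+i)\big)_{i=1}^k\Big)\in Z .
\]

\subsection{Proof of Theorem~\ref{thm:hash}}

\begin{lemma}\label{lem:recover}
The pair $(w,d)$ can be recovered from $w_S$ and $H(T)$ in time
$\mathrm{poly}(n,Q)$.
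\end{lemma}

\begin{proof}
The first two components of $H(T)$ give $a_1,\dots,a_k$, and hence $\gamma^*$ and
all the weights. We reinsert the deleted tags one at a time. Suppose we know the
order in $w$ of the set $Y=S\cup\{a_1,\dots,a_{i-1}\}$, which has $t+i-1$ elements.

By \eqref{eq:omega}, only tags $b'\in Y$ contribute to the inner sum in
\eqref{eq:E}. Since $\gamma^*$ is good, every $b\ne a_i$ in the outer sum belongs to
$S$. So we can compute and subtract all the terms with $b\ne a_i$.

For $0\le g\le t+i-1$, let $W_g$ be the total $\omega_i$-weight of the first $g$
elements of $Y$ in the order of $w$. After the subtraction we know $W_g+d_i$ modulo
$Q(t+i)$, where $g$ is the number of elements of $Y$ that precede $a_i$. By
\eqref{eq:omega}, $W_0=0$ and $\Delta\le W_{g+1}-W_g\le Q$. The intervals
$[W_g,W_g+\Delta)$ are therefore disjoint and contained in $[0,Q(t+i))$. Thus the
residue determines both $g$ and $d_i$, and $g$ tells us where to insert $a_i$.
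\end{proof}

\begin{lemma}\label{lem:linear}
$H(T)$ has the form $\sum_\nu\Phi_\nu(T)z_\nu$, with predicates as in part~1 of
Theorem~\ref{thm:hash}.
\end{lemma}

\begin{proof}
We use four kinds of predicates:
\begin{enumerate}
\item[(a)] the constant $1$;
\item[(b)] ``$a_i\bmod Q=r$'', for each $i$ and each $r\in[Q]$;
\item[(c)] the binary digits of $\lfloor a_i/Q\rfloor$, for each $i$;
\item[(d)] ``$\gamma^*=\gamma$, $\ a_i(\gamma)=x$, and
$x'\notin\{a_i(\gamma'),\dots,a_k(\gamma')\}$'', for each $i$ and all
$\gamma,x,\gamma',x'\in\F_Q$.
\end{enumerate}
There are $\mathrm{poly}(Q)$ of them, because $km\le Q$. The digits $d_i$ form the
coefficient of (a). The rank $R(T)$ is an integer combination of the predicates (b),
and $\lfloor a_i/Q\rfloor$ is an integer combination of the predicates (c). Finally,
let
\[
N(\gamma,x,\gamma',x')=\#\{(b,b')\in X^2:\ b'\prec b,\ b(\gamma)=x,\
b'(\gamma')=x'\}.
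\]
This table depends on $w$ and not on $T$. Substituting the definition of $\omega_i$
into \eqref{eq:E} shows that $E_i(T)$ is the sum of the predicates (d) for this $i$,
with coefficients $N(\gamma,x,\gamma',x')$.

It remains to describe the circuits. Their inputs are the hit bits of the sets
\[
A(\gamma,x)=\{b:\ b(\gamma)=x\},\qquad
A(\gamma,x,j)=\{b\in A(\gamma,x):\ \text{bit $j$ of $b$ is }1\}.
\]
A value $\gamma$ is good exactly when $k$ of the sets $A(\gamma,x)$ are hit. This
gives the indicator of $\gamma^*=\gamma$ for each $\gamma$. Using these indicators,
select the hit bits of the sets $A(\gamma^*,x)$ and $A(\gamma^*,x,j)$. If
$A(\gamma^*,x)$ is hit, then it contains exactly one tag of $T$, and the hit bits of
the sets $A(\gamma^*,x,j)$ are the binary digits of that tag.

Compare all pairs of the tags so found, and count how many are smaller than each.
Selecting the one with $i-1$ smaller tags gives the bits of $a_i$. These include the
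bits of $a_i\bmod Q$ and $\lfloor a_i/Q\rfloor$, since $Q$ is a power of two. Each
bit of a colour $a_i(\gamma)$ is a parity of bits of $a_i$. The predicates are now
conjunctions of equality and inequality tests.

This computation has a constant number of layers. Each layer consists of negations,
conjunctions, disjunctions, parities, comparisons or exact-count tests on
$\mathrm{poly}(Q)$ bits. Each such operation has a standard, efficiently
constructible circuit of depth $O(\log Q)$.
\end{proof}

Lemmas~\ref{lem:recover} and~\ref{lem:linear} prove Theorem~\ref{thm:hash}.

\section{Delivering the hash without knowing the deletions}\label{sec:deliver}

We now build payloads from which any $t$ survivors reveal $H(T)$. They consist of
digits of the following kind.

\begin{df}\label{def:digit}
Let $F$ be a finite field of characteristic $2$, and let $b\mapsto\beta_b$ be a
fixed injection from the tags to $F\setminus\{0\}$. A \emph{digit} assigns to each
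tag $b$ the value
\[
f(\beta_b)+r/\beta_b ,
\]
where $f$ is a polynomial over $F$ of degree less than $t$ and $r\in F$. We call $r$
the \emph{residue}, and write $\mathrm{lc}(f)$ for the coefficient of degree $t-1$
in $f$.
\end{df}

If $r$ is known, then any $t$ values of a digit determine $f$ by interpolation. If
$r$ is unknown, they determine a combination of $f$ and $r$ that depends on which
values survived.

\begin{lemma}\label{lem:digit}
From the values of a digit on a set $S$ of $t$ tags, one can compute
$\mathrm{lc}(f)+r/\prod_{b\in S}\beta_b$.
\end{lemma}

\begin{proof}
Let $P(\xi)=\prod_{b\in S}(\xi-\beta_b)$. The polynomial $(1-P(\xi)/P(0))/\xi$ has
degree $t-1$ and takes the value $1/\beta_b$ at $\beta_b$ for each $b\in S$. In
characteristic $2$ its leading coefficient is $1/\prod_{b\in S}\beta_b$. So the
stated quantity is the coefficient of degree $t-1$ in the polynomial of degree less
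than $t$ that interpolates the given values.
\end{proof}

\subsection{Letting the deletions choose a label}

Let $s>k(m+1)$. Represent $F=\F_{2^s}$ by the polynomials in $\F_2[z]$ of degree
less than $s$, modulo an irreducible polynomial of degree $s$.

\begin{lemma}\label{lem:select}
Fix a set $A$ of tags. Given a set $X$ of $n$ tags, labels
$\lambda^0,\lambda^1\in F$, and a vector $v\in F^{st-1}$, one can construct $s$
digits over $F$, whose evaluation points depend only on $A$, such that the following
hold for every $S\subset X$ of size $t$, with $T=X\setminus S$.
\begin{enumerate}
\item The label $\lambda^{\hit_A(T)}$ can be computed from $S$ and the values of the
digits on $S$.
\item If $X$, $\lambda^0$ and $\lambda^1$ are known as well, then $v$ can be
computed.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tag $b$ put
\[
\alpha_b=\ind[b\notin A]+z\,b(z)+z^{m+1}\in F .
\]
These elements are distinct and nonzero. For a set $U$ of tags write
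$\Pi(U)=\prod_{b\in U}\alpha_b$. As a polynomial, $\Pi(T)$ has degree $k(m+1)<s$, so
no reduction takes place. Its constant coefficient is therefore $1-\hit_A(T)$.

Taking the constant coefficient is an $\F_2$-linear map $F\to\F_2$. So it equals
$x\mapsto\Tr(\theta x)=\sum_{i<s}(\theta x)^{2^i}$ for some $\theta\in F$, which can
be found by linear algebra.

For $i\in[s]$, digit $i$ has evaluation points $\beta_b=\alpha_b^{2^i}$ and residue
\[
r_i=(\lambda^0+\lambda^1)\,\big(\theta\,\Pi(X)\big)^{2^i}.
\]
The polynomials $f_0,\dots,f_{s-1}$ have $st$ coefficients in total. Fill all of
them except $\mathrm{lc}(f_0)$ with the entries of $v$, and choose
$\mathrm{lc}(f_0)$ so that $\sum_i\mathrm{lc}(f_i)=\lambda^1$.

Apply Lemma~\ref{lem:digit} to each digit and add the results. Since
$\Pi(X)/\Pi(S)=\Pi(T)$, the sum is
\[
\lambda^1+(\lambda^0+\lambda^1)\Tr\big(\theta\,\Pi(T)\big)
=\lambda^1+(\lambda^0+\lambda^1)\big(1-\hit_A(T)\big)=\lambda^{\hit_A(T)} .
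\]
This proves the first claim. For the second, $X$ and the two labels determine the
residues, and interpolation then gives every $f_i$.
\end{proof}

\subsection{Garbling the hash}

Let $G$ be the group of all permutations of $\Z_5\times Z$ of the form
\[
(j,x)\mapsto\big(\tau(j),\,x+\varphi(j)\big),\qquad
\tau\in S_5,\quad\varphi:\Z_5\to Z .
\]
Thus $|G|=120|Z|^5$. We regard $S_5$ as the subgroup with $\varphi=0$. Let $G_0$ be
the set of elements with $\varphi(0)=0$, so that $|G_0|=|G|/|Z|$.

\begin{lemma}\label{lem:program}
There are $L=\mathrm{poly}(Q)$ sets of tags $A_1,\dots,A_L$, independent of $w$ and
$d$, and elements $\pi_\ell^0,\pi_\ell^1\in G$, computable from $z_1,\dots,z_J$, such
that for every $k$-set $T$ of tags,
\[
\pi_L^{e_L}\cdots\pi_1^{e_1}\,(0,0)=(0,H(T)),\qquad
\text{where } e_\ell=\hit_{A_\ell}(T).
\]
\end{lemma}

Here and below, the superscript on $\pi_\ell$ or $g_\ell$ is an index and not a
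power.

\begin{proof}
Let $\sigma$ be the cycle $j\mapsto j+1$ of $\Z_5$. For each $\nu$ in turn, perform
three steps. First run the program of Lemma~\ref{lem:bar} for $\Phi_\nu$ and
$\sigma$. Next apply the element of $G$ that adds $z_\nu$ to $x$ if $j=1$ and fixes
all other points; this instruction is the same for both values of its input bit.
Then run the program for $\Phi_\nu$ and $\sigma^{-1}$.

These steps send $(0,x)$ to $(0,x+\Phi_\nu(T)z_\nu)$. Their total length over all
$\nu$ is $J\cdot4^{O(\log Q)}=\mathrm{poly}(Q)$.
\end{proof}

Now fix $s$ to be the least integer with $s>k(m+1)$ and $2^s\ge10L|G|/\eps$. Since
$\log|Z|=O(km)$, we have $s=\mathrm{poly}(Q)$.

\begin{theorem}\label{thm:deliver}
There is a set $\mathcal R$, independent of $w$ and $d$, with
\[
|\mathcal R|\ \ge\ (1-\eps/10)\,\frac{2^{Ls^2t}}{|Z|},
\]
such that from $w$, $d$ and any $\mathbf r\in\mathcal R$ one can construct $Ls$
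digits over $F$ with the following properties. For every $S\subset X$ of size $t$:
\begin{enumerate}
\item $H(X\setminus S)$ can be computed from $S$ and the values of the digits on
$S$;
\item if $w$ and $d$ are known as well, then $\mathbf r$ can be computed.
\end{enumerate}
The evaluation points of the digits are independent of $w$, $d$ and $\mathbf r$. All
computations take time $\mathrm{poly}(n,Q)$.
\end{theorem}

\begin{proof}
Let $P=\lfloor2^s/|G|\rfloor$. Fix an injection $\iota:G\times[P]\to F$ given by
mixed-radix notation. An element $\mathbf r\in\mathcal R$ consists of
\[
\rho_1,\dots,\rho_{L-1}\in G,\qquad\rho_L\in G_0,\qquad
p_1,\dots,p_L\in[P],\qquad v_1,\dots,v_L\in F^{st-1}.
\]
Since $|G|P\ge2^s-|G|$,
\[
|\mathcal R|=\frac{(|G|P)^L\,2^{sL(st-1)}}{|Z|}
\ \ge\ \Big(1-\frac{|G|}{2^s}\Big)^{L}\,\frac{2^{Ls^2t}}{|Z|},
\]
and the first factor is at least $1-\eps/10$.

Let $\rho_0$ be the identity. For $1\le\ell\le L$ and $e\in\{0,1\}$, put
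\[
g_\ell^e=\rho_\ell\,\pi_\ell^e\,\rho_{\ell-1}^{-1},\qquad
\lambda_\ell^e=\iota(g_\ell^e,p_\ell).
\]
Apply Lemma~\ref{lem:select} to the set $A_\ell$, the labels
$\lambda_\ell^0,\lambda_\ell^1$ and the vector $v_\ell$. Over all $\ell$ this gives
$Ls$ digits.

Let $T=X\setminus S$ and $e_\ell=\hit_{A_\ell}(T)$. By the first part of
Lemma~\ref{lem:select}, the values on $S$ yield $g_\ell^{e_\ell}$ and $p_\ell$ for
every $\ell$. This does not require knowing $e_\ell$. The product of these group
elements telescopes:
\[
g_L^{e_L}\cdots g_1^{e_1}=\rho_L\,\pi_L^{e_L}\cdots\pi_1^{e_1}.
\]
By Lemma~\ref{lem:program} it sends $(0,0)$ to $\rho_L(0,H(T))$. Because
$\rho_L\in G_0$, the second coordinate of this point is $H(T)$. This proves the first
claim.

If $w$ and $d$ are known, then so are $X$, $T$, the bits $e_\ell$, and all the
elements $\pi_\ell^e$. We compute
$\rho_\ell=g_\ell^{e_\ell}\rho_{\ell-1}(\pi_\ell^{e_\ell})^{-1}$ for
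$\ell=1,\dots,L$ in turn. This gives both labels $\lambda_\ell^0,\lambda_\ell^1$ for
each $\ell$. The second part of Lemma~\ref{lem:select} then gives each $v_\ell$.
\end{proof}

\section{The Encoding/Decoding Scheme: Proof of Theorem~\ref{thm:main}}
\label{sec:code}

The digits of Theorem~\ref{thm:deliver} occupy $Ls^2$ bits of each payload. We fill
the remaining $u'=u-Ls^2$ bits with one \emph{final digit} over $F'=\F_{2^{u'}}$,
with evaluation points $\beta_b=z^m+b(z)$.

Write $w$ as a binary string of length $nm$. Let $\mathsf{sk}(w)$ be its sketch from
Lemma~\ref{lem:sketch} for $km$ insertions and deletions, which has $O(km^3)$ bits.
We need $u'$ to exceed both $m$ and the length of this sketch. Both of these, and
also $Ls^2$, are at most $\mathrm{poly}(Q)$. Moreover $u\ge\log q-m$ and
$Q=O(k^2\eps^{-1}\log(n/\eps))$. So the hypothesis $\log q\ge(k\log n/\eps)^c$
suffices for a large enough absolute constant $c$. We may also assume
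$Q\le\log q$.

\paragraph{Encoding.}
A message is a tuple $(w,d,\mathbf r,f)$. Here $w$ is a sequence of $n$ distinct
tags, $d\in[\Delta]^k$, $\mathbf r\in\mathcal R$, and $f$ is a polynomial over $F'$
of degree less than $t$. The message set is a product of explicitly indexed sets. So
mixed-radix notation identifies it with an interval of integers in polynomial time.

Construct the $Ls$ digits of Theorem~\ref{thm:deliver} from $(w,d,\mathbf r)$. Let
the final digit have polynomial $f$ and residue $\mathsf{sk}(w)$. The $j$th symbol of
$\enc(w,d,\mathbf r,f)$ has tag $w_j$, and its payload lists the values of all
$Ls+1$ digits at $w_j$.

\paragraph{Decoding from deletions.}
If more than $t$ symbols are received, keep the first $t$. Their tags form $w_S$ for
some set $S$ of size $t$. The decoder $\dec$ proceeds in four steps.
\begin{enumerate}
\item Compute $H(X\setminus S)$, by the first part of Theorem~\ref{thm:deliver}.
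\item Recover $w$ and $d$, by Theorem~\ref{thm:hash}.
\item Recover $\mathbf r$, by the second part of Theorem~\ref{thm:deliver}.
\item Compute $\mathsf{sk}(w)$ and interpolate the final digit to recover $f$.
\end{enumerate}
Thus every subsequence of length $t$ of a codeword determines the message. So $\enc$
is injective, and its image $C$ is a $k$-deletion code. Both maps take time
$\mathrm{poly}(n,\log q)$.

\paragraph{Size of the code.}
By Theorem~\ref{thm:deliver}, \eqref{eq:Z} and \eqref{eq:loss},
\begin{align*}
|C|&=M^n\prod_{j<n}\Big(1-\frac jM\Big)\cdot\Delta^k\cdot|\mathcal R|\cdot2^{u't}\\
&\ge\Big(1-\frac\eps{10}\Big)\prod_{j<n}\Big(1-\frac jM\Big)
\Big(\frac\Delta Q\Big)^ke^{-k^2/(2Q)}\cdot\frac{(M2^u)^t}{\binom nk}\\
&\ge\Big(1-\frac\eps{10}\Big)^5\frac{q^t}{\binom nk}
\ \ge\ (1-\eps)\frac{q^{n-k}}{\binom nk}.
\end{align*}
With Lemma~\ref{lem:upper}, this proves all of Theorem~\ref{thm:main} except for
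efficient decoding when insertions occur.

\section{Efficient Algorithm for Correcting Insertions and Deletions}\label{sec:ins}

Let $y$ be obtained from a codeword $x$ by $i$ insertions and $j$ deletions, with
$i+j\le k$. We may assume that no inserted symbol is later deleted. Call the $n-j$
surviving symbols of $x$ \emph{genuine}.

No other codeword is within $k$ insertions and deletions of $y$, since it would share
a subsequence of length $n-k$ with $x$. We can test whether a string is a codeword by
decoding its first $t$ symbols and encoding the result. We can test its distance from
$y$ by dynamic programming. So it is enough to produce a polynomial-size list of
candidates containing $x$. Any attempt that fails is simply abandoned.

First discard the symbols of $y$ outside $\Sigma$, all of which were inserted. We may
thus assume that there were none. If $i=0$, the decoder of Section~\ref{sec:code}
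finds $x$, so we put its re-encoded output on the list.

If $i\ge1$, try removing each symbol of $y$ in turn. In at least one trial an
inserted symbol is removed. The number of genuine symbols then exceeds the number of
inserted ones by at least
\[
(n-j)-(i-1)\ \ge\ t+1 .
\]
Next discard every symbol whose tag occurs more than once. Genuine symbols have
distinct tags. So each discarded group has at most one genuine symbol and at least
one inserted symbol, and the excess is still at least $t+1$.

After multiplication by $\beta_b$, each digit is the evaluation of the polynomial
$\xi f(\xi)+r$, which has degree at most $t$. We have its values at distinct points,
and the correct values outnumber the wrong ones by at least $t+1$. This is the
unique-decoding condition for Reed--Solomon codes. The Berlekamp--Welch algorithm
therefore recovers the polynomial and the residue of every digit.

The residue of the final digit is $\mathsf{sk}(w)$. The sequence of tags of $y$,
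written in binary, is within $km$ insertions and deletions of $w$. So
Lemma~\ref{lem:sketch} recovers $w$, and evaluating all the digits along $w$ gives
$x$. The total time is $\mathrm{poly}(n,\log q)$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:end}

Once symbols have $\mathrm{poly}(k,\log n)$ bits, sphere packing gives the size of
the best $k$-deletion code up to a factor $1+o(1)$, and efficient codes attain it.
We made no attempt to minimize the exponent $c$.

The method relies on a deleted symbol taking many bits with it. That loss is what
leaves the decoder with only one of the two labels in Lemma~\ref{lem:select}. A
deleted bit offers nothing comparable, and we do not know whether binary codes can
reach redundancy $(k+o(1))\log n$ for every fixed $k$.

An intermediate question concerns a fixed fraction $\delta$ of deletions and a large
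constant alphabet. Theorem~\ref{thm:main} gives rate
$1-\delta-(1+o(1))h(\delta)/\log q$ when $q$ grows quickly with $n$. Is the same rate
attainable when $n\to\infty$ first and $q\to\infty$ afterwards?

\end{document}
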